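\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\nr}{\mathfrak{u}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\gf}{\mathring{\mathfrak{g}}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
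\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Kostka-Foulkes polynomials with unequal parameters]{Kostka-Foulkes polynomials with unequal parameters for affine Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a cohomology vanishing theorem for affine Kac-Moody algebras, with coefficients in the polynomial functions on the positive half of an arbitrary unitary loop module. It is the affine counterpart of theorems of Hesselink, Broer and Panyushev. We use it to settle the positivity question of Sharma and Viswanath for the two-variable Kostka-Foulkes polynomials of $A_{2l}^{(2)}$: at odd level they all have non-negative coefficients, while at even level negative coefficients occur along every $\delta$-string. Similar dichotomies hold for $B_l^{(1)}$ and $D_{l+1}^{(2)}$, and the five-variable polynomials of the root system $(C_l^\vee,C_l)$ are positive at all levels. We also identify the two-variable basic string function with the Hilbert series of a ring of invariants, and give free generators of this ring.
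\end{abstract}
\maketitle

Let $\g$ be an affine Kac-Moody algebra, with Weyl group $W$, positive roots $\Delta_+$ and null root $\delta$. Suppose that a variable $t_\alpha$ has been attached to each $\alpha\in\Delta_+$, and define a partition function by
$$\sum_\beta \cP(\beta;\bt)\,e^\beta:=\prod_{\alpha\in\Delta_+}(1-t_\alpha e^\alpha)^{-\mult\alpha}.$$
The corresponding \emph{Kostka-Foulkes polynomial} of a pair of dominant integral weights $\lambda,\mu$ is
\begin{equation}\label{kf}
K_{\lambda\mu}(\bt):=\sum_{w\in W}\epsilon(w)\,\cP\bigl(w(\lambda+\rho)-(\mu+\rho);\bt\bigr),
\end{equation}
with $\epsilon(w)=\det w$. If every $t_\alpha$ is $1$, this is the multiplicity of $\mu$ in the irreducible highest weight module $L(\lambda)$. If every $t_\alpha$ is the same variable $t$, it is Lusztig's $t$-analog of that multiplicity. The latter governs the affine Hall-Littlewood functions \cite{vis} and enters the work of Braverman and Finkelberg on the double affine Grassmannian \cite{bf}. Its positivity, which is not visible in \eqref{kf}, was proved by Slofstra. His theorem extends that of Brylinski \cite{bry} for finite type.

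\begin{theorem}[\cite{slofstra}]\label{slof}
If $\mu$ is a dominant weight of $L(\lambda)$, then $K_{\lambda\mu}(t)$ is the Poincar\'e polynomial of a filtration of $L(\lambda)_\mu$. In particular, its coefficients are non-negative.
\end{theorem}

Affine Hecke algebras and Macdonald's constant term identities allow a separate parameter for each $W$-orbit of real roots, so one would like to know what survives of theorem \ref{slof} when the $t_\alpha$ are unequal. For $\g=A_{2l}^{(2)}$, Sharma and Viswanath took $t_\alpha=s$ for the shortest real roots and $t_\alpha=t$ for the rest. From the constant term identity of type $(C_l^\vee,C_l)$ they derived \cite[\S3.2]{sv}
\begin{equation}\label{svformula}
\sum_{k\ge0}K_{\Lambda_0,\Lambda_0-k\delta}(s,t)\,q^k=\prod_{j=1}^l\prod_{n\ge1}\frac1{(1-t^{2j}q^{2n})(1-s^2t^{2j-1}q^{2n-1})}.
\end{equation}
Thus positivity holds for the basic representation. They asked for a structural explanation of this, of Brylinski-Kostant type, and for one covering general $K_{\lambda\mu}(s,t)$.

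Our aim is to answer the positivity question for all $\lambda$ and $\mu$. We show that $K_{\lambda\mu}(s,t)$ is the Hilbert series of a natural bigraded space whenever the level is odd, and that positivity fails at every even level. This is a case of theorem \ref{parity}, which also covers $B_l^{(1)}$ and $D_{l+1}^{(2)}$. For $(C_l^\vee,C_l)$ we obtain positivity in all five parameters (theorem \ref{five}).

The proof of theorem \ref{slof} rests on the cohomology of a Borel subalgebra with coefficients in the functions on its nilradical. This complex has no second grading, because the Borel subalgebra mixes short and long root spaces. We therefore pass to a different affine algebra with the same Weyl group, over which the root spaces of $\g$ can be reassembled into a direct sum of modules. What is then needed is a vanishing theorem for modules other than the adjoint one. Our main result, theorem \ref{main}, supplies this for all unitary loop modules and all proper standard parabolic subalgebras.

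For finite dimensional Lie algebras, a vanishing theorem of this generality is due to Panyushev \cite{pan}, following Hesselink \cite{hes} and Broer \cite{broer}. It uses the Grauert-Riemenschneider theorem, which is not available here. The change of Lie algebra is modelled on Kato's exotic nilpotent cone \cite{kato}. Unequal parameters in finite type are also studied in \cite{ckl} (type $B$, spin weights) and \cite{cz}. In affine type, the earlier results closest to ours are those of Fishel, Grojnowski and Teleman \cite{fgt} and of Slofstra \cite{slofstra}, both for the adjoint module. We follow them, and Teleman \cite{tel}, in computing a Laplacian for a K\"ahler metric. The reordering of operators in lemma \ref{curv} is an algebraic form of an idea of Demailly and Skoda \cite{ds}.

The plan is as follows. The theorems are stated in \S\ref{first}. The vanishing theorem is proved in \S\ref{pfa} and theorem \ref{parity} in \S\ref{pfb}. In \S\ref{pfc} we treat $(C_l^\vee,C_l)$, and show that the factors in \eqref{svformula} correspond to free generators of a ring of invariants.

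\section{The main theorems}\label{first}

\subsection{Preliminaries}
We use the notation of \cite{kac}. Thus $\g=\n_-\oplus\h\oplus\n$ and $\bo=\h\oplus\n$. The simple roots $\alpha_i$, reflections $s_i$, Chevalley generators $e_i,f_i$ and fundamental weights $\Lambda_i$ are indexed by $i\in I$, and $Q$ is the root lattice. The invariant form $(\cdot,\cdot)$ identifies $\h$ with $\h^*$. All weights are taken to be real, and $q:=e^{-\delta}$.

Let $x\mapsto x^*$ be the antilinear anti-involution of $\g$ which fixes the real form of $\h$ and exchanges $e_i$ and $f_i$. A $\g$-module is \emph{unitary} if it is a direct sum of finite dimensional weight spaces and has a positive definite Hermitian form for which $x^*$ is adjoint to $x$. By \cite[Thm.~11.7]{kac}, $L(\lambda)$ is unitary for $\lambda$ dominant integral, and $(x,x^*)>0$ for every nonzero root vector $x$. Also $[x,y^*]=(x,y^*)\,\alpha$ for $x,y\in\g_\alpha$.

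By a \emph{loop module} we mean a unitary module $E$ whose weights lie in $\frac1rQ$ for some $r\ge1$ and form a finite set modulo $\Z\delta$. A \emph{polarization} of $E$ is a $\bo$-submodule $N$ such that
\begin{enumerate}
\item[(i)] each weight of $N$ is a nonzero combination of simple roots with non-negative coefficients, and
\item[(ii)] $E_\gamma\subset N$ for all $\gamma$ of sufficiently large height.
\end{enumerate}
For example, $\n$ is a polarization of the loop module $[\g,\g]/\text{centre}$. We write $N^\vee$ for the restricted dual of $N$, and $\C[N]:=S(N^\vee)$ for the algebra of polynomial functions on $N$.

The sum of the weights of $N$ diverges, but it can be regularized. Let $\kappa_N$ be a weight satisfying
\begin{equation}\label{kappa}
\ip{\kappa_N}{\alpha_i^\vee}=\sum_{C}\ \sum_{\gamma\in C}\ip{\gamma}{\alpha_i^\vee}\dim N_\gamma\qquad(i\in I),
\end{equation}
where $C$ runs over the cosets of $\Z\alpha_i$. Each $E_C:=\bigoplus_{\gamma\in C}E_\gamma$ is a finite dimensional $\mathfrak{sl}_2$-module. The inner sum is zero if $N\cap E_C$ is $0$ or $E_C$, and by (i) and (ii) this happens for all but finitely many $C$.

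Now suppose that $E=E_1\oplus\dots\oplus E_m$ and $N=N_1\oplus\dots\oplus N_m$, with $N_j$ a polarization of the loop module $E_j$. Then $\C[N]$ is $\Z^m$-graded. We define $K^N_{\lambda\mu}(\bt)$ by formula \eqref{kf}, with the partition function
$$\sum_\beta\cP_N(\beta;\bt)\,e^\beta:=\prod_{j=1}^m\prod_\gamma(1-t_je^\gamma)^{-\dim(N_j)_\gamma}$$
in place of $\cP$.

For a proper subset $Y\subset I$, let $\p=\lv\oplus\nr$ be the standard parabolic subalgebra whose Levi factor $\lv$ has simple roots $\alpha_i$, $i\in Y$. Let $\Delta(\nr)$ be the set of roots of $\nr$, and $\rho_Y$ the half sum of the positive roots of $\lv$. For a $\p$-module $M$, we let $H^\bullet(\p,\lv;M)$ denote the cohomology of the $\lv$-invariant part of the Chevalley-Eilenberg complex $\bigwedge\nr^\vee\otimes M$. We can now state the vanishing theorem.

\begin{theorem}\label{main}
Let $\g$ be any affine Kac-Moody algebra, and let $N=\bigoplus N_j$ be a polarization as above, with each $N_j$ stable under $\p$. Let $\lambda$ be a dominant integral weight, and $\mu$ a weight with $\ip{\mu}{\alpha_i^\vee}=0$ for $i\in Y$. Suppose that
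\begin{enumerate}
\item[(a)] the weight $\nu:=\mu+2\rho-2\rho_Y-\kappa_N$ is dominant, and
\item[(b)] there is a $v\in N$ such that $yv\notin N$ for every nonzero $y$ in the span of the root spaces $\g_{-\alpha}$ with $\alpha\in\Delta(\nr)$ and $(\nu,\alpha)=0$.
\end{enumerate}
Then
$$H^k\bigl(\p,\lv;\,L(\lambda)\otimes\C[N]\otimes\C_{-\mu}\bigr)=0\qquad\text{for all }k>0.$$
Consequently $K^N_{\lambda\mu}(\bt)$ is the Hilbert series of the $\Z^m$-graded space
$$\cH^N_{\lambda\mu}:=\bigl(L(\lambda)\otimes\C[N]\otimes\C_{-\mu}\bigr)^{\p},$$
and has non-negative coefficients.
\end{theorem}

To state the first application, call $i\in I$ a \emph{node of type B} if $\ip{\alpha_j}{\alpha_i^\vee}$ is even for all $j$. Let $S$ be a nonempty set of such nodes. Up to diagram automorphisms, the possible pairs $(\g,S)$ are those in table \ref{tab}, whose other columns are explained in \S\ref{pfb}. For $\beta=\sum_jc_j(\beta)\alpha_j\in Q$, the \emph{parity} of $\beta$ is $(c_i(\beta)\bmod2)_{i\in S}$. It is constant on $W$-orbits. We take one variable for each parity, and let $t_\alpha$ be the variable belonging to the parity of $\alpha$. Write $K^S_{\lambda\mu}(\bt)$ for the resulting polynomial \eqref{kf}.

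\begin{theorem}\label{parity}
Let $\lambda,\mu$ be dominant integral weights with $\lambda-\mu\in Q$.
\begin{enumerate}
\item If $\ip{\lambda}{\alpha_i^\vee}$ is odd for all $i\in S$, then $K^S_{\lambda\mu}(\bt)$ has non-negative coefficients. It is the Hilbert series of a space $\cH^N_{\lambda'\mu'}$ for the algebra $\g'$ of table \ref{tab}.
\item If $\ip{\lambda}{\alpha_i^\vee}$ is even for some $i\in S$, then $K^S_{\lambda,\mu-k\delta}(\bt)$ has a negative coefficient for all sufficiently large $k$.
\end{enumerate}
\end{theorem}

For $A_{2l}^{(2)}$ and $S=\{0\}$, the roots of odd parity are exactly the shortest real roots, and the level of $\lambda$ is congruent to $\ip{\lambda}{\alpha_0^\vee}$ modulo $2$. So we have:

\begin{corollary}\label{cora}
Let $\g=A_{2l}^{(2)}$, and let $\lambda,\mu$ be as in theorem \ref{parity}. The $(s,t)$-string function $\sum_{k\ge0}K_{\lambda,\mu-k\delta}(s,t)\,q^k$ has non-negative coefficients if and only if the level of $\lambda$ is odd.
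\end{corollary}

\begin{table}
\begin{center}\small
\setlength{\extrarowheight}{5pt}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\g$ & $S$ & $\alpha_0,\ \alpha_l$ & $\g'$ & $E$\\\hline
$A_{2l}^{(2)}$ $(l\ge1)$ & $\{0\}$ & $\frac\zeta2-\epsilon_1,\ 2\epsilon_l$ & $C_l^{(1)}$ & $\cT\oplus\cL'V$\\\hline
$B_l^{(1)}$ $(l\ge2)$ & $\{l\}$ & $\zeta-\epsilon_1-\epsilon_2,\ \epsilon_l$ & $A_{2l-1}^{(2)}$ & $\cL\wedge^2V\oplus\cL V$\\\hline
$D_{l+1}^{(2)}$ $(l\ge1)$ & $\{0\}$ & $\frac\zeta2-\epsilon_1,\ \epsilon_l$ & $A_{2l}^{(2)}$ & $\cL\wedge^2V\oplus\cL'V$\\\hline
$D_{l+1}^{(2)}$ $(l\ge1)$ & $\{0,l\}$ & $\frac\zeta2-\epsilon_1,\ \epsilon_l$ & $C_l^{(1)}$ & $\cL\wedge^2V\oplus\cL'V\oplus\cL V\oplus\cL'\C$\\\hline
\end{tabular}
\medskip
\caption{Nodes of type B. Here $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $0<i<l$, and $B_2^{(1)}=C_2^{(1)}$, $A_3^{(2)}=D_3^{(2)}$, $D_2^{(2)}=C_1^{(1)}=A_1^{(1)}$.}\label{tab}
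\end{center}
\end{table}

For the second application, let $\g=C_l^{(1)}$, with real roots $\pm\epsilon_i\pm\epsilon_j+n\delta$ $(i\ne j)$ and $\pm2\epsilon_i+n\delta$. Let $\Phi_0$ be the set of positive roots of the first kind. Let $\Phi_1$ (resp. $\Phi_2$) consist of the halves of the positive roots of the second kind with $n$ even (resp. odd). Define $K_{\lambda\mu}(t,u_1,\dots,u_4)$ by \eqref{kf}, using the partition function generated by
\begin{multline}\label{cc}
\prod_{n\ge1}\frac1{(1-te^{n\delta})^{l-1}}\prod_{\gamma\in\Phi_0}\frac1{1-te^\gamma}\\
\times\prod_{\gamma\in\Phi_1}\frac1{(1-u_1e^\gamma)(1-u_2e^\gamma)}\prod_{\gamma\in\Phi_2}\frac1{(1-u_3e^\gamma)(1-u_4e^\gamma)}.
\end{multline}
Up to normalization, the last three products form the denominator of the Cherednik kernel of type $(C_l^\vee,C_l)$ \cite[(5.1.14)]{mac}.

\begin{theorem}\label{five}
For all dominant integral weights $\lambda,\mu$ of $C_l^{(1)}$, the polynomial $K_{\lambda\mu}(t,u_1,u_2,u_3,u_4)$ has non-negative coefficients.
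\end{theorem}

Before turning to the proofs, we comment on the statements.

\begin{remark}
For $N=\n$ and $Y=\emptyset$ we have $\nu=\mu$. If $\mu$ has positive level, (b) holds with $v$ a principal nilpotent element of the Levi subalgebra centralizing $\mu$. Theorem \ref{main} is then the vanishing theorem of \cite{slofstra}, and $\cH^\n_{\lambda\mu}$ is the associated graded space of the filtration in theorem \ref{slof}. At level zero the higher cohomology does not vanish \cite{fgt}, so (b) cannot be dropped.
\end{remark}

\beg{remark}
Corollary \ref{cora} does not follow from theorem \ref{five}. The factor $(1-te^{2\gamma})^{-1}$ of a long root of $A_{2l}^{(2)}$ arises from \eqref{cc} by setting $u_1=-u_2=\sqrt t$, and this introduces signs.
\end{remark}

\begin{remark}
The computations reported in \cite{sv} suggested that two-variable positivity is peculiar to $A_{2l}^{(2)}$. The third row of table \ref{tab} shows that it also holds for the basic representation of $D_{l+1}^{(2)}$. There the second variable must be attached to the orbit $W\alpha_0$ and the odd multiples of $\delta$, and not to a root length.
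\end{remark}

\subsection{}
Theorem \ref{main} also has a consequence for the invariant theory of arc spaces. Let $\g$ be untwisted, with underlying simple Lie algebra $\gf$ and dual Coxeter number $h^\vee$. Let $V$ be a finite dimensional $\gf$-module. Its Dynkin index is defined by $\tr_V(xy)=\ind(V)\,(x,y)$, where long roots have norm $2$. As usual, $\ct$ retains the terms of a series that are powers of $q$.

\begin{corollary}\label{arcs}
If $\lambda$ has level $k$ and $\ind(V)<k+2h^\vee$, then
$$H^i\bigl(\gf[z],\gf;\,L(\lambda)\otimes\C[V[z]]\bigr)=0\qquad\text{for }i>0.$$
In particular, if $\ind(V)<2h^\vee$, the ring of $\gf[z]$-invariants in $\C[V[z]]$ has Hilbert series
$$\ct\Bigl(\prod_{\alpha\in\Delta_+}(1-e^{-\alpha})^{\mult\alpha}\prod_{n\ge0}\prod_\gamma(1-tq^ne^{-\gamma})^{-\dim V_\gamma}\Bigr).$$
\end{corollary}

\begin{proof}
Take $Y=I\setminus\{0\}$, $E=V[z,z^{-1}]$ and $N=z^pV[z]$, with $p$ large enough for (i) to hold. The factor $z^p$ only shifts the grading. The homogeneous components of the cohomology in question are the groups of theorem \ref{main} with $\mu\in k\Lambda_0+\mathbb R\delta$. We have $\ip{2\rho-2\rho_Y}{\alpha_0^\vee}=2h^\vee$, and $\ip{\kappa_N}{\alpha_0^\vee}=\ind(V)$ by lemma \ref{trace} below. So $\nu$ is a positive multiple of $\Lambda_0$ modulo $\delta$. Thus (a) holds and (b) is vacuous.
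\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfa}

\subsection{Curvature}
For $\xi\in\g$ we write $\xi=\xi_-+\xi_0+\xi_+$, according to $\g=\nr_-\oplus\lv\oplus\nr$. Hermitian forms are linear in the first variable, and $\dagger$ denotes the adjoint.

A \emph{Hermitian module} is a $\p$-module which is a direct sum of finite dimensional weight spaces, with a positive definite Hermitian form for which $\xi^*$ is adjoint to $\xi$ for $\xi\in\lv$. We write $\nabla_\xi$ for the action of $\xi\in\p$, and extend $\nabla$ linearly to $\g$ by $\nabla_{x^*}:=\nabla_x^\dagger$ for $x\in\nr$. The failure of $\nabla$ to be a representation is measured by the \emph{curvature}
$$\Theta(x,y):=[\nabla_x,\nabla_{y^*}]-\nabla_{[x,y^*]}\qquad(x,y\in\nr).$$
Clearly $\Theta(x,y)^\dagger=\Theta(y,x)$. On duals, tensor products, exterior algebras and symmetric algebras, with their standard forms, $\nabla_\xi$ acts by the usual Leibniz rule. Hence so does $\Theta(x,y)$. We regard any weight as a linear form on $\g$ vanishing on the root spaces. Then $\Theta=0$ on $L(\lambda)$, and $\Theta(x,y)=\mu([x,y^*])$ on $\C_{-\mu}$.

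Let $|\alpha|:=\sum_{i\notin Y}c_i(\alpha)$, and let $D$ be the derivation of $\g$ which acts on $\g_\alpha$ by $|\alpha|$. We make $\nr$ a Hermitian module by
$$\ip xy:=(Dx,y^*),\qquad\nabla_\xi x:=D^{-1}[\xi,Dx]\quad(\xi\in\p).$$
Fix an orthonormal basis $\{x_a\}$ of $\nr$ with $x_a\in\g_{\alpha_a}$. In this section the letters $a,b,c,e$ index this basis.

\begin{lemma}\label{tangent}
In the Hermitian module $\nr$, the following hold for $x,x',y\in\nr$.
\begin{enumerate}
\item $\nabla_\xi x=[\xi,x]_+$ for $\xi\in\nr_-\oplus\lv$.
\item $\nabla_\xi x-\nabla_x\xi_+=[\xi,x]_+$ for all $\xi\in\g$.
\item $\Theta(x,y)x'=\Theta(x',y)x$.
\item If $x\in\g_\alpha$, then $\sum_a|\alpha_a|\,\bigl[x_a,[x_a^*,x]_0+[x_a^*,x]_+\bigr]=2(\rho-\rho_Y,\alpha)\,x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in\lv$, (1) holds because $D$ commutes with $\lv$. For $\xi=y^*$ it follows from
$$\ip{\nabla_yx'}{x}=([y,Dx'],x^*)=(Dx',[y^*,x]^*)=\ip{x'}{[y^*,x]_+}.$$
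For $\xi\in\nr$, (2) says that $D$ is a derivation. For $\xi\in\nr_-\oplus\lv$ it is (1).

For (3), put $\xi=[y^*,x]$ and $\xi'=[y^*,x']$. By (1),
$$\Theta(x,y)x'=\nabla_x\xi'_+-[y^*,\nabla_xx']_++\nabla_\xi x'.$$
Exchange $x$ and $x'$ and subtract. By (2) the result is $\bigl([\xi,x']+[x,\xi']-[y^*,[x,x']]\bigr)_+$, which is zero by the Jacobi identity.

For (4), the vectors $y_a:=|\alpha_a|^{1/2}x_a$ are orthonormal for the form $(x,y^*)$. Complete them to an orthonormal basis of $\n$ by root vectors $y'_j\in\lv$, and put $Z:=\sum_j[y'_j,[y_j'^*,x]]$. We split the projection of $[y_a^*,x]$ to $\p$ into its components in $\n$, in $\h$ and in $\lv\cap\n_-$.

By \cite[\S11.6]{kac}, the sum of $[y,\mathrm{pr}_\n[y^*,x]]$ over an orthonormal basis $\{y\}$ of root vectors of $\n$ is $(2(\rho,\alpha)-(\alpha,\alpha))x$. So the first component contributes $(2(\rho,\alpha)-(\alpha,\alpha))x-Z$. The second contributes $(\alpha,\alpha)x$. The third component is $\sum_j(y_a^*,[x,y'_j])\,y_j'^*$, so it contributes
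$$\sum_j[[x,y'_j],y_j'^*]=Z-\sum_j[[y'_j,y_j'^*],x]=Z-2(\rho_Y,\alpha)x.$$
Adding the three contributions gives (4).
\end{proof}

\subsection{The Laplacian}
Let $M:=L(\lambda)\otimes\C[N]\otimes\C_{-\mu}$. It is a Hermitian module, since $N$ inherits a Hermitian form from $E$. We give $\bigwedge\nr^\vee\otimes M$ the structure of a Hermitian module coming from those of $\nr$ and $M$. By (i), its weights are bounded above, and its subspace $C^\bullet$ of $\lv$-invariants is finite dimensional.

Let $\iota_a$ be contraction with $x_a$, and $\varepsilon^a=\iota_a^\dagger$ exterior multiplication by the dual basis vector. Abbreviate $\nabla_a:=\nabla_{x_a}$. By lemma \ref{tangent}(2), $\nabla_xy-\nabla_yx=[x,y]$ on $\nr$. So the Chevalley-Eilenberg differential and its adjoint are
$$d=\sum_a\varepsilon^a\nabla_a,\qquad d^\dagger=\sum_a\nabla_a^\dagger\iota_a.$$
Both commute with $\lv$. For a cochain $\omega$, write $\omega(x)$ for its contraction with $x\in\nr$, and $\omega_a:=\omega(x_a)$. Only finitely many of the $\omega_a$ and $\nabla_a\omega$ are nonzero, so all the sums below are finite.

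\begin{proposition}\label{bochner}
For $\omega\in C^\bullet$, we have
\begin{multline*}
\|d\omega\|^2+\|d^\dagger\omega\|^2=\sum_a\|\nabla_a\omega\|^2+\sum_{a,b}\ip{\Theta_M(x_b,x_a)\omega_a}{\omega_b}\\
+\sum_a\frac{2(\rho-\rho_Y,\alpha_a)}{|\alpha_a|}\|\omega_a\|^2,
\end{multline*}
where $\Theta_M$ is the curvature of the factor $M$.
\end{proposition}

\begin{proof}
We have $\iota_b\varepsilon^a+\varepsilon^a\iota_b=\delta_{ab}$ and $\iota_b\nabla_a\omega=\nabla_a\omega_b-\omega(\nabla_ax_b)$. Therefore
\begin{equation}\label{one}
\|d\omega\|^2=\sum_a\|\nabla_a\omega\|^2-\sum_{a,b}\ip{\nabla_a\omega_b}{\nabla_b\omega_a}+A+\bar A-B,
\end{equation}
where
$$A:=\sum_{a,b}\ip{\omega(\nabla_ax_b)}{\nabla_b\omega_a},\qquad B:=\sum_{a,b}\ip{\omega(\nabla_ax_b)}{\omega(\nabla_bx_a)}.$$
On the other hand, $\|d^\dagger\omega\|^2=\sum_{a,b}\ip{\nabla_b\nabla_a^\dagger\omega_a}{\omega_b}$. Commuting the two operators gives
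\begin{equation}\label{two}
\|d^\dagger\omega\|^2=\sum_{a,b}\ip{\nabla_b\omega_a}{\nabla_a\omega_b}+\sum_{a,b}\ip{\Theta(x_b,x_a)\omega_a}{\omega_b}+G_-+G_0+G_+,
\end{equation}
where $G_\bullet:=\sum_{a,b}\ip{\nabla_{[x_b,x_a^*]_\bullet}\omega_a}{\omega_b}$. The first sum in \eqref{two} cancels the second sum in \eqref{one}. We deal with the remaining terms in three steps.

First, expand $\nabla_ax_b$ in the basis. By lemma \ref{tangent}(1),
$$\sum_b\ip{\nabla_ax_b}{x_c}\,x_b^*=\bigl([x_a^*,x_c]_+\bigr)^*=-[x_a,x_c^*]_-.$$
Hence $A=\sum_{a,b,c}\ip{\nabla_ax_b}{x_c}\ip{\nabla_{x_b^*}\omega_c}{\omega_a}=-G_-$. Taking complex conjugates, $\bar A=-G_+$.

Next, $\omega$ is $\lv$-invariant, so $\nabla_\xi\omega_a=\omega([\xi,x_a])$ for $\xi\in\lv$. Also $[x_b,x_a^*]_0=0$ unless $|\alpha_a|=|\alpha_b|$. Thus
$$G_0=\sum_c\Bigl\langle\omega\Bigl(D^{-1}\sum_a|\alpha_a|\,[x_a,[x_a^*,x_c]_0]\Bigr),\omega_c\Bigr\rangle.$$
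In $B$, expand $\nabla_bx_a$ in the basis and use $\sum_a\ip{x_c}{\nabla_bx_a}x_a=[x_b^*,x_c]_+$. This gives
\begin{align*}
-B&=-\sum_{b,c}\bigl\langle\omega\bigl(\nabla_{[x_b^*,x_c]_+}x_b\bigr),\omega_c\bigr\rangle\\
&=\sum_c\Bigl\langle\omega\Bigl(D^{-1}\sum_b|\alpha_b|\,[x_b,[x_b^*,x_c]_+]\Bigr),\omega_c\Bigr\rangle.
\end{align*}
By lemma \ref{tangent}(4), $G_0-B$ is the last sum in the proposition.

Finally, $\Theta=\Theta_\wedge+\Theta_M$, where $\Theta_\wedge$ is the curvature of $\bigwedge\nr^\vee$. In terms of the curvature $\Theta_\nr$ of $\nr$,
$$\sum_a\Theta_\wedge(x_b,x_a)\omega_a=-\sum_{a,c,e}\ip{\Theta_\nr(x_b,x_a)x_c}{x_e}\,\varepsilon^c\iota_e\iota_a\omega.$$
The coefficient is the conjugate of $\ip{\Theta_\nr(x_a,x_b)x_e}{x_c}$, so it is symmetric in $a$ and $e$ by lemma \ref{tangent}(3). Since $\iota_e\iota_a$ is antisymmetric, the sum is zero.
\end{proof}

\subsection{The curvature of $\C[N]$}
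Let $P$ be the orthogonal projection of $E$ onto $N$, and for $\xi\in\g$ let $T_\xi:=P\xi|_N$. On the Hermitian module $N$ we have $\nabla_\xi=T_\xi$. For $y\in\n$ put
$$H_y:=(1-P)\,y^*|_N:N\to N^\perp.$$
This operator has finite rank, by (i) and (ii). Its adjoint is $m\mapsto Pym$. On $N$ we have
\begin{equation}\label{R}
R(\xi,\xi'):=[T_\xi,T_{\xi'}]-T_{[\xi,\xi']}=P\xi'(1-P)\xi-P\xi(1-P)\xi'.
\end{equation}
So $R(\xi,\xi')$ always has finite rank, and $R(x,y^*)=-H_x^\dagger H_y$ for $x,y\in\n$. The trace of $R$ is the cocycle familiar from the wedge representation \cite{kp}.

\begin{lemma}\label{trace}
For $x,y\in\n$, we have $\tr H_x^\dagger H_y=\kappa_N([x,y^*])$.
\end{lemma}

\begin{proof}
By the Jacobi identity, the cyclic sum of $R([\xi,\xi'],\xi'')$ is minus the cyclic sum of $[R(\xi,\xi'),T_{\xi''}]$, which has trace zero. So
$$\phi(\xi,\xi'):=\tr R(\xi,\xi')+\kappa_N([\xi,\xi'])$$
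is a $2$-cocycle on $\g$. We must show that it vanishes on $\g_\alpha\times\g_{-\beta}$ for $\alpha,\beta\in\Delta_+$. For $\alpha\neq\beta$ this is clear from the weights.

For $\alpha=\beta$ we use induction on the height. The operators $T_{e_i}$ and $T_{f_i}$ preserve each finite dimensional space $N\cap E_C$ appearing in \eqref{kappa}, and their commutator has trace zero on it. Hence $\tr R(e_i,f_i)=-\ip{\kappa_N}{\alpha_i^\vee}$, that is, $\phi(e_i,f_i)=0$. If $\alpha$ is not simple, $\g_\alpha$ is spanned by elements $[e_i,x]$ with $x\in\g_{\alpha-\alpha_i}$. For $\xi\in\g_{-\alpha}$ we then have
$$\phi([e_i,x],\xi)=\phi(e_i,[x,\xi])-\phi(x,[e_i,\xi])=0$$
by the induction hypothesis.
\end{proof}

For $v\in N$, let $\ell_v$ be multiplication by the linear function $\ip{\cdot}{v}$ on $\C[N]$, and let $\partial_v$ be the derivative along $v$. The standard Hermitian form on $\C[N]$ is the one for which $\ell_v^\dagger=\partial_v$. We have $[\partial_v,\ell_{v'}]=\ip v{v'}$.

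\begin{lemma}\label{curv}
Let $m$ run over an orthonormal basis of weight vectors of $N^\perp$. The curvature of $\C[N]$ is
$$\Theta(x,y)=\sum_m\partial_{Pxm}\,\ell_{Pym}-\kappa_N([x,y^*]).$$
\end{lemma}

\begin{proof}
By \eqref{R}, the curvature of $N$ is $-H_x^\dagger H_y=-\sum_m\ip{\cdot}{Pym}\,Pxm$, a finite sum. The operator $\ip{\cdot}{v'}v$ on $N$ induces the derivation $-\ell_{v'}\partial_v$ of $\C[N]$. So the curvature of $\C[N]$ is
$$\sum_m\ell_{Pym}\,\partial_{Pxm}=\sum_m\partial_{Pxm}\,\ell_{Pym}-\sum_m\ip{Pxm}{Pym}.$$
The last sum is $\tr H_yH_x^\dagger$, and lemma \ref{trace} applies.
\end{proof}

\subsection{}
We now prove theorem \ref{main}. The $\h$-component of $[x_b,x_a^*]$ is $\delta_{ab}\,\alpha_a/|\alpha_a|$. Substituting the curvatures of $L(\lambda)$, $\C[N]$ and $\C_{-\mu}$ into proposition \ref{bochner}, we obtain
\begin{multline}\label{key}
\|d\omega\|^2+\|d^\dagger\omega\|^2=\sum_a\|\nabla_a\omega\|^2+\sum_m\Bigl\|\sum_a\ell_{Px_am}\,\omega_a\Bigr\|^2\\
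+\sum_a\frac{(\nu,\alpha_a)}{|\alpha_a|}\|\omega_a\|^2.
\end{multline}
By (a), every term on the right is non-negative.

As $C^\bullet$ is finite dimensional, each cohomology class has a representative $\omega$ with $d\omega=d^\dagger\omega=0$. Let $\mathcal A$ be the finite set of indices $a$ with $\omega_a\ne0$. The third sum in \eqref{key} shows that $(\nu,\alpha_a)=0$ for $a\in\mathcal A$. Regard $\omega_a$ as a polynomial function of $v\in N$, with values in $\bigwedge\nr^\vee\otimes L(\lambda)$. Since $\ip v{Px_am}=\ip{H_{x_a}v}m$, the second sum in \eqref{key} shows that
\begin{equation}\label{lin}
\sum_{a\in\mathcal A}H_{x_a}v\otimes\omega_a(v)=0\qquad\text{for all }v\in N.
\end{equation}
By (b), the vectors $H_{x_a}v$, $a\in\mathcal A$, are linearly independent for some $v$. They are therefore independent wherever a certain nonzero polynomial $F\in\C[N]$, a minor, does not vanish. Then \eqref{lin} gives $F\omega_a=0$, so $\omega_a=0$. Thus $\mathcal A$ is empty, and $\omega=0$ if its degree is positive. This proves the vanishing.

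The differential preserves the $\Z^m$-grading, so the Hilbert series of $H^0=\cH^N_{\lambda\mu}$ is the graded Euler characteristic of $C^\bullet$. By Weyl's character formula for $\lv$, this is the coefficient of $e^\mu$ in
$$\ch L(\lambda)\prod_{\alpha\in\Delta_+}(1-e^{-\alpha})^{\mult\alpha}\prod_{j,\gamma}(1-t_je^{-\gamma})^{-\dim(N_j)_\gamma}.$$
By the Weyl-Kac formula, that coefficient is $K^N_{\lambda\mu}(\bt)$. \qed

\section{Proof of Theorem \ref{parity}}\label{pfb}

\subsection{Changing the Lie algebra}
For $i\in S$ put $\alpha_i':=2\alpha_i$ and $\alpha_i'^\vee:=\frac12\alpha_i^\vee$, and leave the other simple roots and coroots unchanged. Since the nodes in $S$ are of type B, these data realize a new generalized Cartan matrix on $\h$. The corresponding algebra $\g'$ is affine, of the type shown in table \ref{tab}. It has the same Weyl group as $\g$, and we may take $\rho'=\rho+\sum_{i\in S}\Lambda_i$. Primes will refer to $\g'$.

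\begin{proposition}\label{exotic}
There is a loop module $E$ for $\g'$ whose nonzero weights, counted with multiplicities, are the roots of $\g$. It is a direct sum of submodules, one for each parity, such that the weights of each summand have that parity.
\end{proposition}

\begin{proof}
In rows 1, 2 and 4 of table \ref{tab}, let $V$ be a symplectic space of dimension $2l$, with weights $\pm\epsilon_i$. In row 3, let $V$ be an orthogonal space of dimension $2l+1$, with weights $\pm\epsilon_i$ and $0$. Let $x^\top$ be the transpose of $x\in\mathrm{End}\,V$ with respect to the bilinear form.

Apart from its centre and degree derivation, $\g'$ is $\spl(V)[z^{\pm1}]$ in rows 1 and 4. In rows 2 and 3 it is
$$\{x(z)\in\mathfrak{sl}(V)[z^{\pm1}]:x(z)^\top=-x(-z)\}.$$
If $\zeta$ denotes the weight of $z$, the simple roots of these algebras are the $\alpha_i'$. We have $\zeta=\delta$ in rows 1 and 2, and $\zeta=2\delta$ in rows 3 and 4.

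Give $V$ a Hermitian form with an orthonormal basis of weight vectors in which the bilinear form has entries $0,\pm1$. For suitably scaled Chevalley generators, $(xz^n)^*=x^\dagger z^{-n}$. Hence, for $U=\C$, $V$ or $\wedge^2V$, the spaces
$$\cL U:=U\otimes\C[z^{\pm1}],\qquad\cL'U:=U\otimes z^{1/2}\C[z^{\pm1}]$$
are loop modules, with the powers of $z$ orthonormal.

Row 1 requires one more module, of a kind studied by Chari and Pressley \cite{cp}. Let $xz^n$ act on $V\otimes V\otimes\C[z^{\pm1}]$ as $(x\otimes1+(-1)^n\,1\otimes x)z^n$. This action is unitary. It commutes with the involution that exchanges the two factors $V$ and sends $z$ to $-z$. The fixed subspace
$$\cT:=\bigoplus_{n\in\Z}\bigl(S^2V\,z^{2n}\oplus\wedge^2V\,z^{2n+1}\bigr)$$
is thus a loop module.

Let $E$ be as in the table. Its weights are found from the following list, in which $n\in\Z$ and $i\ne j$.
\begin{itemize}
\item $\cT$ has the weights $\pm\epsilon_i\pm\epsilon_j+n\zeta$ and $\pm2\epsilon_i+2n\zeta$, and $n\zeta$ with multiplicity $l$.
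\item $\cL\wedge^2V$ has the weights $\pm\epsilon_i\pm\epsilon_j+n\zeta$, and $n\zeta$ with multiplicity $l$. In row 3 it also has $\pm\epsilon_i+n\zeta$.
\item $\cL V$ has the weights $\pm\epsilon_i+n\zeta$.
\item $\cL'V$ has the weights $\pm\epsilon_i+(n+\frac12)\zeta$. In row 3 it also has $(n+\frac12)\zeta$.
\item $\cL'\C$ has the weights $(n+\frac12)\zeta$.
\end{itemize}
In each row, the nonzero weights obtained are the roots of $\g$ with their multiplicities \cite[Chaps.~6--8]{kac}. The summands in the table are the parity classes.
\end{proof}

\subsection{Proof of (1)}
Let $N$ be the sum of the $E_\gamma$ with $\gamma\in\Delta_+$. It is a polarization of $E$ for $\g'$, graded by parity. Put
$$\lambda':=\lambda-\sum_{i\in S}\Lambda_i,\qquad\mu':=\mu-\sum_{i\in S}\Lambda_i.$$
For $i\in S$, the number $\ip{\lambda}{\alpha_i^\vee}$ is odd, and so is $\ip{\mu}{\alpha_i^\vee}$, since $\lambda-\mu\in Q$. Hence $\lambda'$ and $\mu'$ are dominant integral for $\g'$. We have $\lambda'+\rho'=\lambda+\rho$, $\mu'+\rho'=\mu+\rho$ and $\cP_N=\cP$. Therefore
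$$K^S_{\lambda\mu}(\bt)=K^N_{\lambda'\mu'}(\bt).$$
It remains to check the hypotheses of theorem \ref{main} for $\g'$, with $Y=\emptyset$.

The reflection $s_i$ permutes $\Delta_+\setminus\{\alpha_i\}$ and preserves multiplicities. So \eqref{kappa} gives $\ip{\kappa_N}{\alpha_i'^\vee}=\ip{\alpha_i}{\alpha_i'^\vee}$, which is $1$ for $i\in S$ and $2$ otherwise. Thus
$$\ip{\nu}{\alpha_i'^\vee}=\begin{cases}\ip{\mu'}{\alpha_i'^\vee}+1,&i\in S,\\ \ip{\mu'}{\alpha_i'^\vee},&i\notin S.\end{cases}$$
This proves (a). It also shows that $J:=\{i:\ip{\nu}{\alpha_i'^\vee}=0\}$ is disjoint from $S$, and so is a proper subset of $I$.

Let $\mathfrak s$ be the finite dimensional semisimple subalgebra of $\g'$ generated by the $e_j,f_j$ with $j\in J$. Let $E_J$ be the sum of the weight spaces of $E$ whose weights are in the span of the $\alpha_j$, $j\in J$. This is a finite dimensional $\mathfrak s$-module. By proposition \ref{exotic}, its nonzero weights are the roots of $\mathfrak s$, each occurring once. So $E_J$ is the direct sum of the adjoint module and a trivial module, and $N\cap E_J$ corresponds to $\mathfrak s\cap\n'$.

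Let $v\in N$ correspond to the principal nilpotent element $e:=\sum_{j\in J}e_j$. Suppose that $y\in\mathfrak s\cap\n'_-$ and $yv\in N$. Then $[y,e]$ lies in both $\n'$ and $\h\oplus\n'_-$, so it is zero. The centralizer of $e$ in $\mathfrak s$ is contained in $\n'$, so $y=0$. This proves (b). \qed

\subsection{Proof of (2)}
Let $\ip{\lambda}{\alpha_i^\vee}$ be even. Identifying variables preserves non-negativity, so we may assume $S=\{i\}$. Call a root even or odd according to its parity, and let $s$ be the variable of the odd roots. Every monomial of $\cP(\beta;\bt)$ has $s$-degree congruent to $c_i(\beta)$ modulo $2$.

The pairing with $\alpha_i^\vee$ is odd throughout $\lambda+\rho+Q$. So on this coset $s_i$ changes the coefficient of $\alpha_i$ by an odd number, while the other $s_j$ do not change it. It follows that
$$W_0:=\{w\in W:c_i(w(\lambda+\rho)-\lambda-\rho)\text{ is even}\}$$
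is the subgroup of index two generated by the $s_j$ and $s_is_js_i$, $j\ne i$. It is the group generated by the reflections in the even real roots.

Let $\Sigma(\mu)$ be the sum of the coefficients of those monomials of $K^S_{\lambda\mu}$ whose $s$-degree is \emph{not} congruent to $c_i(\lambda-\mu)$. These monomials come exactly from the terms $w\in W_0s_i$ of \eqref{kf}. Put $\eta:=s_i(\lambda+\rho)$. Then $-\Sigma(\mu)$ is the coefficient of $e^\mu$ in
\begin{equation}\label{odd}
\sum_{w\in W_0}\epsilon(w)\,e^{w\eta-\rho}\prod_{\alpha\in\Delta_+}(1-e^{-\alpha})^{-\mult\alpha}.
\end{equation}

In rows 1, 2 and 3 of table \ref{tab}, the even real roots are the real roots of an algebra $\mathfrak k$ of type $A_{2l-1}^{(2)}$, $D_l^{(1)}$ and $B_l^{(1)}$ respectively. For $l=1$ in rows 1 and 3 this means $A_1^{(1)}$. For $l=2$ in row 2 it means $A_1^{(1)}\times A_1^{(1)}$, with both null roots specialized to $\zeta$. In every case, the imaginary roots of $\mathfrak k$ are multiples of $\zeta$ and have multiplicity at most $l=\mult\zeta$. So the Weyl denominator of $\mathfrak k$ is a subproduct of the even part of that of $\g$.

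The weight $\eta$ is regular dominant integral for $\mathfrak k$, since $s_i$ permutes the positive even real roots. By the Weyl-Kac formula for $\mathfrak k$, the series \eqref{odd} is therefore, coefficient by coefficient, at least
$$e^{\eta-\rho}\prod_{\alpha\in\Delta_+\text{ odd}}(1-e^{-\alpha})^{-1}.$$

From the list in proposition \ref{exotic}, the odd roots generate $Q$, and $\delta$ is a sum of positive odd roots. Moreover, if $\alpha$ is an odd root, then $2k\delta-\alpha$ is a positive odd root for large $k$. So $\eta-\rho-\mu+k\delta$ is a sum of positive odd roots for all large $k$. For such $k$ we get $\Sigma(\mu-k\delta)<0$, and $K^S_{\lambda,\mu-k\delta}$ has a negative coefficient. \qed

\section{$(C_l^\vee,C_l)$ and the basic representation}\label{pfc}

In this section $V$ is symplectic, with form $\Omega$ and basis $v_{\pm i}$ of weights $\pm\epsilon_i$. The algebra $C_l^{(1)}$ is realized as in \S\ref{pfb}, with $\zeta=\delta$. We identify $V\otimes V$ with $\mathrm{End}\,V$ by $v\otimes v'\mapsto\Omega(v',\cdot)\,v$. Then $S^2V$ becomes $\spl(V)$, and $\wedge^2V$ becomes the space of self-adjoint endomorphisms. Let $\wedge^2_0V$ be its traceless part.

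\subsection{Proof of Theorem \ref{five}}
Take
$$E:=\cL\wedge_0^2V\oplus\cL V\oplus\cL V\oplus\cL'V\oplus\cL'V,$$
with the variables $t,u_1,\dots,u_4$ attached to the five summands. The nonzero weights of $E$ are roots of $D_{l+1}^{(2)}$. Let $N$ be the sum of the weight spaces of the positive ones. Then $\cP_N$ is generated by \eqref{cc}.

The reflection $s_i$ permutes the weights of $N$ that are not multiples of $\alpha_i$. The multiples that occur are $\alpha_i$, once, if $0<i<l$, and $\frac12\alpha_i$, twice, if $i=0$ or $l$. So we may take $\kappa_N=2\rho$. With $Y=\emptyset$ we get $\nu=\mu$, which is (a).

We prove (b) for all of $\n_-$. Let $X\in\wedge_0^2V$ be the self-adjoint endomorphism with $Xv_1=0$ and $Xv_{i+1}=v_i$ for $0<i<l$, which preserves the span of the $v_{-i}$. Then $Xv_{-i}=\pm v_{-i-1}$ for $0<i<l$. Put
$$v:=(X,\ v_l,\ 0,\ z^{1/2}v_{-1},\ 0)\in N.$$
Grade the weights by their height in $D_{l+1}^{(2)}$. Then $v$ has degree $1$, while $N$ lies in degrees $\geq1$ and $\n_-$ in degrees $\le-1$. So if $y\in\n_-$ and $yv\in N$, then $yv=0$. This means that $y=y(z)$ commutes with $X$ and kills $v_l$ and $v_{-1}$. These two vectors generate $V$ under $X$, so $y=0$. Theorem \ref{main} now applies. \qed

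\subsection{The basic representation of $A_{2l}^{(2)}$}
We return to row 1 of table \ref{tab}. For $\lambda=\Lambda_0$ we have $\lambda'=0$. So by theorem \ref{parity}, the left side of \eqref{svformula} is the Hilbert series of the ring
$$\mathcal R:=\bigoplus_{k\ge0}\bigl(\C[N]^{\n'}\bigr)_{-k\delta}.$$

A point of $N$ is a pair $(X(z),z^{1/2}w(z))$, where $w\in V[z]$ and $X\in(\mathrm{End}\,V)[z]$. The matrix $X$ satisfies $X(z)^\top=-X(-z)$, and $X(0)$ lies in the standard maximal nilpotent subalgebra of $\spl(V)$. The variables $t$ and $s$ record the degrees in $X$ and $w$. An element $x(z)\in\n'$ acts by
$$X(z)\mapsto x(z)X(z)-X(z)x(-z),\qquad w(z)\mapsto x(z)w(z).$$
Hence it acts on $Z(z):=X(z)X(-z)$ by commutator, and the polynomials
$$A_j(z):=\tr Z(z)^j,\qquad B_j(z):=\Omega\bigl(w(z),\,Z(z)^{j-1}X(z)\,w(-z)\bigr)$$
are invariant. Let $A_{j,n}$ and $B_{j,n}$ be their coefficients of $z^{2n}$. These lie in $\mathcal R$, and have degrees $t^{2j}q^{2n}$ and $s^2t^{2j-1}q^{2n+1}$ respectively.

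\begin{theorem}\label{inv}
$\mathcal R$ is the polynomial ring on the $A_{j,n}$ $(n\ge1)$ and the $B_{j,n}$ $(n\ge0)$, where $1\le j\le l$.
\end{theorem}

\begin{proof}
The degrees of these elements are those of the factors in \eqref{svformula}. So it suffices to show that they are algebraically independent.

Restrict to $X\in\spl(V)[z^2]$ and $w\in V[z^2]$. The given elements then become Taylor coefficients of $F(X(z),w(z))$, where
$$F:\spl(V)\times V\to\C^{2l},\qquad F(X,w):=\bigl(\tr X^{2j},\ \Omega(w,X^{2j-1}w)\bigr)_{1\le j\le l}.$$
Take $X(0)=e$, a principal nilpotent element, which has a single Jordan block on $V$. Take $w(0)=w_0$, any cyclic vector for $e$.

The linear forms $\tr(e^{2j-1}\,\cdot)$ on $\spl(V)$ are independent, and so are the forms $\Omega(\cdot,e^{2j-1}w_0)$ on $V$. Thus $dF$ is surjective at $(e,w_0)$, and the values $(B_{j,0})_j$ fill an open subset of $\C^l$ as $w_0$ varies. For $n\geq1$, the coefficient of $z^{2n}$ in $F(X(z),w(z))$ is $dF$ applied to the corresponding coefficients of $X$ and $w$, plus a function of the lower coefficients. So these coefficients can be prescribed arbitrarily, one after another. Any finite subfamily of our elements therefore has an image with nonempty interior, and satisfies no polynomial relation.
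\end{proof}

We close by pointing out what is left open. At odd level, the bigraded space $\cH^N_{\lambda'\mu'}$ has dimension $\dim L(\lambda)_\mu$, and it plays the role that the associated graded space of the Brylinski filtration plays in theorem \ref{slof}. It is built, however, from a module over $\g'$. We have not constructed a bifiltration on the weight space $L(\lambda)_\mu$ itself, as envisaged in \cite{sv}. Since $\g$ and $\g'$ are related by a special isogeny in characteristic two, that seems the natural setting in which to look for one.

\end{document}
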